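# A short proof of the polynomial Carleson theorem

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

This note gives a short proof of the $L^p$ estimate for maximal polynomial modulations of singular integrals. That estimate is the first theorem of Zorin-Kranich's thesis [ZK19, Theorem 1.1.9] and the subject of its Chapter 4. It is proved here for the same kernels, dimensions, degrees and exponents. After the definitions in Section 2, the argument has three steps.

- **Section 3** lists the polynomial phases with which a function has local correlation above a threshold $\delta$. The list comes from a greedy subtraction in $L^2$.
- **Section 4** estimates the singular integral with one fixed phase on the scales above its large correlations. This takes one Calderón–Zygmund decomposition.
- **Section 5** combines the two in a pointwise recursion from $\delta$ to $2\delta$.

We quote only the Hardy–Littlewood maximal theorem, Marcinkiewicz interpolation, the classical bounds for *unmodulated* singular integrals (Section 4.1), and van der Corput's estimate (Section 6).

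### 1.1 The Carleson operator and polynomial phases

Carleson [Car66] and Hunt [Hun68] proved almost everywhere convergence of Fourier series by estimating the supremum of the linear modulations of the Hilbert transform. Other proofs were found by Fefferman [Fef73] and by Lacey and Thiele [LT00]. Sjölin [Sjö71] treated smooth kernels in higher dimensions.

For polynomial phases, Stein and Wainger [SW01] settled the case without linear terms. Lie [Lie09, Lie20] allowed all polynomials of a given degree for the Hilbert kernel. The general result is due to Zorin-Kranich [ZK19, ZK21].

To state it, let $n\ge1$ and $0<\tau\le1$. Let $K$ be a complex function defined off the diagonal of $\mathbb R^n\times\mathbb R^n$ with

$$|K(x,y)|\lesssim|x-y|^{-n},\tag{1.1}$$

$$|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\lesssim\frac{|x-x'|^\tau}{|x-y|^{n+\tau}}\quad\text{if }|x-x'|\le\tfrac12|x-y|.\tag{1.2}$$

Write $e(t)=e^{2\pi it}$, and let $\mathcal Q_d$ be the space of real polynomials on $\mathbb R^n$ of degree at most $d$. Put

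$$C_{K,d}f(x):=\sup_{Q\in\mathcal Q_d}\ \sup_{0<r\le R<\infty}\Big|\int_{r\le|x-y|\le R}K(x,y)e(Q(y))f(y)\,dy\Big|.$$

**Theorem 1.3.** *Assume that the operators $f\mapsto\int_{r<|\cdot-y|<R}K(\cdot,y)f(y)\,dy$, $0<r<R<\infty$, are uniformly bounded on $L^2(\mathbb R^n)$. Then $C_{K,d}$ is bounded on $L^p(\mathbb R^n)$ for all $d$ and all $1<p<\infty$. Moreover,*

$$\|C_{K,d}f\|_{p,\infty}\lesssim(p+p')\|f\|_p,\tag{1.4}$$

*with a constant independent of $p$.*

By Marcinkiewicz interpolation it suffices to prove (1.4). The dependence on $p$ needs no extra work. For the classical Carleson operator this rate is known; see [DF25] for $p\to1$ and [FK26b].

### 1.2 Relation to earlier proofs

The proof in [ZK19] and its extension to metric spaces [BvD+25] follow Fefferman. They organize tiles into antichains, trees and forests, and prove almost orthogonality between trees. None of these objects is used here.

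The closest work, and the simplest approach known to us, is that of Fragkos and Krause. They treat convolution kernels with polynomial phases in [FK26a], which also contains variational and discrete results that we do not address. The note [FK26b] specializes their method to the classical operator.

Our outer scheme is the one found there. Scales are sorted by the size $\delta$ of local correlations, logarithmically many scales are discarded, and the phase is replaced by a representative. The removal of large values of $f$ in Section 5.1 also appears in [FK26b]. Di Plinio [DiP26] gives a related argument based on sizes of single tiles.

We remove the three main technical components of the Fragkos–Krause proof.

1. **The iterated stopping time.** Fragkos and Krause return to the original phase after each block of scales. Their representative is therefore known to have small correlations only within that block. To estimate arbitrary blocks, they restart a stopping time through many generations, in shifted grids, and pack the generations by an upcrossing argument. They identify this as the analytic core of their proof.

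   We never return to the original phase. If the representative has a large correlation at some scale, all smaller scales pass to the next level of the recursion (Proposition 5.3). Only the scales above *all* its large correlations remain, and for these the ordinary Calderón–Zygmund decomposition suffices.

2. **Almost orthogonality and Carleson packing of the representatives.** Our representatives need not be separated. Their total measure is bounded by a one-line energy decrement (Proposition 3.1).

3. **BMO estimates and exceptional sets.** A single $L^q$ norm replaces the John–Nirenberg inequality and the exceptional sets attached to the representatives. The only set we remove is a level set of the maximal function.

Several other ingredients have precedents. Repeated changes of frequency at a fixed point, and the extraction of large coefficients of a remainder from large to small intervals, go back to [Car66]. The algorithm in Section 3 is a form of matching pursuit [MZ93], or of the weak regularity argument [FrK99]. Replacing a function by its averages on stopping cubes, as in Section 4, is also the basis of the tree estimate in [ZK19] and of the bounded replacement in [FK26b]. As in the latter, we stop at parents of cubes with large correlation.

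### 1.3 Notation

We may assume $d\ge1$, and we set $\gamma:=d(1+n/\tau)$. The constants $C$ and those implicit in $\lesssim$ depend only on $n,d,\tau$ and the bounds assumed for $K$. In particular, they do not depend on Lebesgue exponents.

We write $M$ for the uncentered maximal operator over cubes, and $f_Q:=e(Q)f$. A supremum of an empty family of nonnegative quantities is $0$.

## 2 Discretization

### 2.1 Truncations

Let $\mathcal D_s$ be the set of half-open dyadic cubes of side length $2^s$. A dyadic cube $I$ has side length $\ell(I)=2^{s(I)}$, center $c_I$ and parent $\hat I$. Its concentric dilates are denoted by $kI$.

For $x\in\mathbb R^n$ let $U_s(x):=3I$, where $x\in I\in\mathcal D_s$. These cubes increase with $s$, and for $L\in\mathcal D_s$ we have

$$x\in3L\iff L\subset U_s(x)\iff L\cap U_s(x)\ne\emptyset.\tag{2.1}$$

For integers $a,b$ define

$$T_{a,b}g(x):=\int_{U_b(x)\setminus U_a(x)}K(x,y)g(y)\,dy,\qquad T_*g:=\sup_{a,b}|T_{a,b}g|.$$

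Thus $T_{a,b}=0$ if $a\ge b$.

If $2^s\le R<2^{s+1}$, then $U_s(x)$ and the ball $B(x,R)$ differ only at points $y$ with $2^s\le|x-y|\lesssim2^s$. By (1.1), exchanging one truncation for the other costs $O(Mg(x))$. Hence

$$C_{K,d}f\le\sup_{Q\in\mathcal Q_d}T_*f_Q+CMf,\qquad T_*g\le C_{K,0}g+CMg.\tag{2.2}$$

### 2.2 Correlations

Let $\Phi(I)$ be the set of functions $\phi:I\to\mathbb C$ such that

$$|\phi(y)|\le1,\qquad|\phi(y)-\phi(y')|\le\big(|y-y'|/\ell(I)\big)^\tau\qquad(y,y'\in I).$$

This class contains $1$ and is invariant under conjugation and multiplication by unimodular constants. If $I\subset J$, then members of $\Phi(J)$ restrict to members of $\Phi(I)$.

**Definition 2.3.** Let $\mathcal N_s(x)$ be the set of $6^n$ cubes in $\mathcal D_{s-1}$ that partition $U_s(x)$. For $g\in L^p$, $1<p<\infty$, and $\lambda>0$ put

$$[g]_I:=\sup_{\phi\in\Phi(I)}\frac1{|I|}\Big|\int_Ig\bar\phi\Big|,\qquad S_sg(x):=\max_{I\in\mathcal N_s(x)}[g]_I,$$

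$$\sigma_\lambda g(x):=\sup\{s\in\mathbb Z:S_sg(x)>\lambda\}.$$

Since $[g]_I\le|I|^{-1/p}\|g\|_p$, the last set is bounded above. If it is empty, we set $\sigma_\lambda g(x)=-\infty$.

If $x\notin3L$ and $y,y'\in L$, then $|x-y|\sim|x-c_L|\ge\ell(L)$, so

$$|K(x,y)|\lesssim|x-c_L|^{-n},\qquad|K(x,y)-K(x,y')|\lesssim\frac{|y-y'|^\tau}{|x-c_L|^{n+\tau}}.\tag{2.4}$$

The second bound follows from (1.2) when $|y-y'|\le|x-y|/2$, and from (1.1) otherwise.

The set $U_s(x)\setminus U_{s-1}(x)$ is a union of cubes $I\in\mathcal N_s(x)$ with $x\notin3I$. On each of them, (2.4) shows that $K(x,\cdot)$ is $C|I|^{-1}$ times a member of $\Phi(I)$. This gives the single scale estimate

$$|T_{s-1,s}g(x)|\lesssim S_sg(x).\tag{2.5}$$

## 3 Phase selection algorithm

**Proposition 3.1.** *Let $h\in L^2(\mathbb R^n)$ and $\eta>0$. There is an at most countable list of pairs $(J_j,P_j)$, with $J_j$ a dyadic cube and $P_j\in\mathcal Q_d$, that has the following properties.*

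1. *$\sum_j|J_j|\le\eta^{-2}\|h\|_2^2$.*
2. *Suppose $[h_Q]_I>2\eta$ for a dyadic cube $I$ and some $Q\in\mathcal Q_d$. Let $N:=\#\{j:J_j\supset I\}$. Then $1\le N<\infty$, and for some $j$ with $J_j\supset I$ we have*
$$\sup_{11I}|\nabla(Q-P_j)|\lesssim N^\gamma/\ell(I).$$

*Proof.* Call $w=\mathbf 1_J\phi\,e(-P)$, where $\phi\in\Phi(J)$ and $P\in\mathcal Q_d$, a *wave packet on $J$ with phase $P$*. Choose $s_0$ with $2^{ns_0}\ge\eta^{-2}\|h\|_2^2$. By Cauchy–Schwarz, every cube $I$ as in part 2 has $s(I)<s_0$.

Start with the remainder $r=h$, and run through the stages $s=s_0,s_0-1,\dots$ in this order. At stage $s$, repeat the following step as long as there is a wave packet $w$ on a cube $J\in\mathcal D_s$ with $|\langle r,w\rangle|>\eta|J|$. Multiply $w$ by a unimodular constant so that $\langle r,w\rangle>0$, append its cube and phase to the list, and replace $r$ by $r-\eta w$. Repetitions in the list are allowed.

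At each step

$$\|r-\eta w\|_2^2=\|r\|_2^2-2\eta\langle r,w\rangle+\eta^2\|w\|_2^2\le\|r\|_2^2-\eta^2|J|.$$

Hence each stage ends after finitely many steps, and part 1 holds. In particular, $N<\infty$.

For part 2, take a wave packet $w$ on $I$ with phase $Q$ and $|\langle h,w\rangle|>2\eta|I|$. Let $w_j$ be the selected wave packets, and let $r$ be the remainder at the end of stage $s(I)$. Then $|\langle r,w\rangle|\le\eta|I|$. Every cube selected up to that time either contains $I$ or is disjoint from it, so

$$h=r+\eta\sum_{j:J_j\supset I}w_j\quad\text{on }I.$$

It follows that $\sum_{j:J_j\supset I}|\langle w_j,w\rangle|>|I|$. Thus $N\ge1$, and one of the summands exceeds $|I|/N$. The van der Corput estimate, in the form of Lemma 6.2, gives the bound on $\nabla(Q-P_j)$. ∎

## 4 Estimates for a single phase

### 4.1 Cotlar's inequality

We recall the classical facts that we need; see [Ste93, Chapter I, §§5 and 7] and [Gra14, §§4.1–4.2]. Under the hypothesis of Theorem 1.3, a sequence of truncations converges weakly to an $L^2$ bounded operator $T$ with kernel $K$. This operator satisfies $\|Tg\|_q\lesssim q\|g\|_q$ for $2\le q<\infty$. Cotlar's inequality states that $C_{K,0}g\lesssim M(Tg)+Mg$. Together with (2.2), this gives

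$$\|T_*g\|_q\lesssim q\|g\|_q,\qquad2\le q<\infty.\tag{4.1}$$

### 4.2 Scales above the large correlations

For a dyadic cube $J$ and $\lambda>0$ let

$$R_{\lambda,J}g(x):=\mathbf 1_{3J}(x)\sup\big\{|T_{a,b}g(x)|:\sigma_\lambda g(x)\le a<b\le s(J)\big\}.$$

**Lemma 4.2.** *Let $g\in L^p$ for some $1<p<\infty$, and let $2\le q<\infty$. Then*
$$\|R_{\lambda,J}g\|_q\lesssim q\lambda|J|^{1/q}.$$

*Proof.* Call a dyadic cube *heavy* if it has a child $I$ with $[g]_I>\lambda$. Heavy cubes have bounded side lengths. Let $\mathcal L$ be the collection of maximal heavy cubes. For $L\in\mathcal L$ the parent $\hat L$ is not heavy, so $[g]_L\le\lambda$.

Let $\tilde g$ equal the mean of $g$ on each $L\in\mathcal L$, and let $\tilde g=g$ elsewhere. Every dyadic cube $I$ containing a point outside $\bigcup\mathcal L$ also has $[g]_I\le\lambda$. Since $1\in\Phi(I)$, Lebesgue's differentiation theorem gives $\|\tilde g\|_\infty\le\lambda$.

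Fix $x\in3J$ and $\sigma_\lambda g(x)\le a<b\le s(J)$. Put $V:=U_b(x)\setminus U_a(x)$, so that $V\subset5J$. We claim that

$$L\in\mathcal L,\quad L\cap V\ne\emptyset\quad\implies\quad x\notin3L\ \text{ and }\ L\subset V.\tag{4.3}$$

Let $t=s(L)$. If $x\in3L$, then the children of $L$ belong to $\mathcal N_t(x)$ by (2.1). Hence $t\le\sigma_\lambda g(x)\le a$ and $L\subset U_a(x)$, a contradiction.

So $x\notin3L$, and by (2.1) the cube $L$ is disjoint from $U_s(x)$ for all $s\le t$. For $s>t$, the set $U_s(x)$ is a union of cubes from $\mathcal D_t$. Thus every $U_s(x)$ either contains $L$ or is disjoint from it. This proves (4.3).

Let $K_L(x)$ be the mean of $K(x,\cdot)$ on $L$. By (4.3),

$$T_{a,b}g(x)=T_{a,b}(\tilde g\mathbf 1_{5J})(x)+\sum_{L\in\mathcal L:\,L\subset V}\int_L\big(K(x,y)-K_L(x)\big)g(y)\,dy.$$

By (2.4), the function $K(x,\cdot)-K_L(x)$ is $C\ell(L)^\tau|x-c_L|^{-n-\tau}$ times a member of $\Phi(L)$. Using $[g]_L\le\lambda$, we obtain

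$$R_{\lambda,J}g\le T_*(\tilde g\mathbf 1_{5J})+C\lambda W,\qquad W(x):=\sum_{L\in\mathcal L:\,L\subset5J}\Big(1+\frac{|x-c_L|}{\ell(L)}\Big)^{-n-\tau}.$$

The first term is estimated by (4.1). The Marcinkiewicz function $W$ is estimated by the usual duality argument: for $u\ge0$,

$$\int Wu\lesssim\sum_{L\in\mathcal L:\,L\subset5J}|L|\inf_LMu\le\int_{5J}Mu\lesssim q|J|^{1/q}\|u\|_{q'}.\qquad∎$$

## 5 Proof of Theorem 1.3

Fix $1<p<\infty$ and $f\in L^p$. Set

$$\rho:=\max(p,p'),\qquad q:=2\rho+2,\qquad G:=\{M(|f|^p)\le6^{-n}\}.$$

Then $|\mathbb R^n\setminus G|\lesssim\|f\|_p^p$, and $Mf\le1$ on $G$. For $x\in G$, $s\in\mathbb Z$ and $I\in\mathcal N_s(x)$ we have

$$\frac1{|I|}\int_I|f|^p\le1,\qquad\frac1{|I|}\int_I|f|\le1.\tag{5.1}$$

### 5.1 The phases at level $\delta$

Let $\delta\in\{2^{-1},2^{-2},\dots\}$. Put $\eta:=\delta/4$ and

$$h:=f\,\mathbf 1_{\{\eta\le|f|\le\eta^{-1/(p-1)}\}}.$$

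Then

$$|f-h|\le\eta(1+|f|^p),\qquad|h|^2\le\eta^{2-\rho}|f|^p.$$

The second inequality uses the lower cutoff if $p\ge2$ and the upper cutoff if $p<2$. Applied to $h$ and $\eta$, Proposition 3.1 produces a list $(J_j,P_j)$, depending on $\delta$, with

$$\sum_j|J_j|\le(4/\delta)^\rho\|f\|_p^p.\tag{5.2}$$

We attach to this list the two functions

$$N_\delta:=\sum_j\mathbf 1_{3\hat J_j},\qquad B_\delta:=\sup_jR_{2\delta,\hat J_j}f_{P_j}.$$

### 5.2 The recursion

For $\lambda>0$ define

$$A_\lambda(x):=\sup\big\{|T_{a,b}f_Q(x)|:Q\in\mathcal Q_d,\ a,b\in\mathbb Z,\ b\le\sigma_\lambda f_Q(x)\big\}.$$

This quantity will only be used pointwise. Because the supremum includes all phases, we may change the phase when passing from one level to the next.

**Proposition 5.3.** *For $x\in G$ and $\delta\in\{2^{-1},2^{-2},\dots\}$,*

$$A_\delta(x)\le A_{2\delta}(x)+B_\delta(x)+C\delta\log\big(1+N_\delta(x)/\delta\big).$$

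*Proof.* Fix $Q$ and integers $a,b$ with $b\le s:=\sigma_\delta f_Q(x)$. There is a cube $I\in\mathcal N_s(x)$ with $[f_Q]_I>\delta$. By (5.1), the mean of $|f-h|$ on $I$ is at most $2\eta$. Hence $[h_Q]_I>\delta-2\eta=2\eta$.

Let $N$ and $(J,P)=(J_j,P_j)$ be given by part 2 of Proposition 3.1. Since $U_s(x)\subset11I$,

$$|\nabla(Q-P)|\lesssim N^\gamma2^{-s}\quad\text{on }U_s(x).\tag{5.4}$$

By (2.1) we have $x\in3\hat I$, and therefore $x\in3\hat J_i$ whenever $J_i\supset I$. In particular,

$$1\le N\le N_\delta(x),\qquad x\in3\hat J,\qquad b\le s\le s(\hat J).$$

Set $m:=\lceil\log_2(N^\gamma/\delta)\rceil$. Then $1\le m\lesssim\log(1+N_\delta(x)/\delta)$.

*Step 1: discard at most $m$ scales.* Starting from $t=b$, lower $t$ by one at a time. Stop as soon as $t\le\sigma_{2\delta}f_Q(x)$ or $t=b-m$. Before stopping we have $S_tf_Q(x)\le2\delta$, so by (2.5) each move changes $T_{a,t}f_Q(x)$ by $O(\delta)$. If we stop for the first reason, then $|T_{a,t}f_Q(x)|\le A_{2\delta}(x)$. Thus

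$$|T_{a,b}f_Q(x)|\le\max\big(A_{2\delta}(x),\,|T_{a,b-m}f_Q(x)|\big)+Cm\delta.\tag{5.5}$$

*Step 2: change the phase on all remaining scales.* Let $\zeta:=e(Q(x)-P(x))$. By (5.4), for $t\le s$ we have $|f_Q-\zeta f_P|\lesssim N^\gamma2^{t-s}|f|$ on $U_t(x)$. By (5.1), this implies $S_t(f_Q-\zeta f_P)(x)\lesssim N^\gamma2^{t-s}$. Sum (2.5) over $a<t\le b-m$ and use $b\le s$ and $N^\gamma2^{-m}\le\delta$. This gives

$$|T_{a,b-m}f_Q(x)|\le|T_{a,b-m}f_P(x)|+C\delta.\tag{5.6}$$

*Step 3: split at the stopping scale of the new phase.* Let $c:=\sigma_{2\delta}f_P(x)$. Write $T_{a,b-m}f_P(x)$ as the sum of $T_{t-1,t}f_P(x)$ over $a<t\le b-m$, and split the sum into the parts $t\le c$ and $t>c$. Either part may be empty.

The first part has modulus at most $A_{2\delta}(x)$ by definition. The second has modulus at most $R_{2\delta,\hat J}f_P(x)$, because $x\in3\hat J$ and $b-m\le s(\hat J)$. Therefore

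$$|T_{a,b-m}f_P(x)|\le A_{2\delta}(x)+B_\delta(x).\tag{5.7}$$

Combining (5.5), (5.6) and (5.7), we get

$$|T_{a,b}f_Q(x)|\le A_{2\delta}(x)+B_\delta(x)+Cm\delta.$$

Insert the bound on $m$ and take the supremum over $Q,a,b$. ∎

### 5.3 Summation

*Proof of (1.4).* Let $x\in G$. By (5.1), $S_sf_Q(x)\le1$ for all $s$ and $Q$, so $A_1(x)=0$.

Next, every $|T_{a,b}f_Q(x)|$ is at most $A_\delta(x)$ for some $\delta$. Indeed, if it is nonzero, let $t\in(a,b]$ be maximal with $T_{t-1,t}f_Q(x)\ne0$. Then $T_{a,b}f_Q(x)=T_{a,t}f_Q(x)$. By (2.5) we have $S_tf_Q(x)>0$, so $t\le\sigma_\delta f_Q(x)$ for small $\delta$.

Iterating Proposition 5.3 and using (2.2), we conclude that

$$C_{K,d}f\lesssim1+H\quad\text{on }G,\qquad H:=\sum_{\delta=2^{-1},2^{-2},\dots}\Big(B_\delta+\delta\log(1+N_\delta/\delta)\Big).\tag{5.8}$$

Bound the supremum defining $B_\delta$ by an $\ell^q$ sum and apply Lemma 4.2. For the logarithm, use $\log(1+v)\le qv^{1/q}$ for $v\ge0$, together with $\|N_\delta\|_1=6^n\sum_j|J_j|$. By (5.2) and $(\rho+1)/q=1/2$, this gives

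$$\|B_\delta\|_q+\|\delta\log(1+N_\delta/\delta)\|_q\lesssim q\delta\Big(\delta^{-1}\sum_j|J_j|\Big)^{1/q}\lesssim q\,\delta^{1/2}\|f\|_p^{p/q}.$$

Summing over $\delta$ yields $\|H\|_q\le C_1q\|f\|_p^{p/q}$. By Chebyshev's inequality, $|\{H>C_1q\}|\le\|f\|_p^p$. In view of (5.8), for a suitable constant $C_2$ we have

$$|\{C_{K,d}f>C_2q\}|\le|\mathbb R^n\setminus G|+|\{H>C_1q\}|\lesssim\|f\|_p^p.$$

Apply this to all positive multiples of $f$. Since $q\lesssim p+p'$, we obtain (1.4), and with it Theorem 1.3. ∎

## 6 The oscillatory integral estimate

It remains to justify the last line of the proof of Proposition 3.1. For $Q\in\mathcal Q_d$, let $\|Q\|$ be the sum of the absolute values of the nonconstant coefficients of $Q$. The van der Corput estimate [SW01, Proposition 2.1], with amplitude $1$, states that

$$\Big|\int_\Omega e(Q(y))\,dy\Big|\le C_{n,d}\|Q\|^{-1/d}\tag{6.1}$$

for every convex subset $\Omega$ of the unit ball.

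**Lemma 6.2.** *Let $I$ be a cube, $\phi,\psi\in\Phi(I)$, $Q\in\mathcal Q_d$ and $N\ge1$. If $\big|\int_I\phi\bar\psi\,e(Q)\big|\ge|I|/N$, then*
$$\ell(I)\sup_{11I}|\nabla Q|\lesssim N^\gamma.$$

*Proof.* The statement is invariant under translations and dilations. We may therefore assume that $I$ is centered at the origin and has diameter $1$. We may also assume that $Q$ is not constant.

Divide $I$ into $k^n$ congruent cubes. On each of them, $\phi\bar\psi$ differs by $O(k^{-\tau})$ from a constant of modulus at most $1$. Applying (6.1) on each cube gives

$$N^{-1}\lesssim k^{-\tau}+k^n\|Q\|^{-1/d}.$$

Take $k=\lceil CN^{1/\tau}\rceil$, with $C$ large enough to absorb the first term on the right. Then $\|Q\|\lesssim N^{d(1+n/\tau)}=N^\gamma$. Since $\sup_{11I}|\nabla Q|\lesssim\|Q\|$, the lemma follows. ∎
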